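# Hall rays of optimal length in nonarchimedean quadratic Lagrange spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parkkonen and Paulin proved that the quadratic Lagrange spectrum of a quadratic irrational $\alpha$ over a global function field contains $q^{-m}$ for all large $m$. Their threshold, and Bugeaud's later one, are at least linear in the length $\ell$ of the closed geodesic of $\alpha$. We lower the threshold to $2\log_q\ell+O(1)$, for every function field, place and finite index subgroup of the modular group. For $\mathrm{PGL}_2(\mathbb F_q[Y])$ this is optimal up to an absolute additive constant. We also determine, to first order, how many values can be missing from the spectrum.

## 1. Results

Let $K$ be a global function field and $v$ a place whose residue field has order $q$. Let $K_v$ be the completion, $R_v$ the ring of functions regular outside $v$, and $\Gamma$ a finite index subgroup of $\mathrm{PGL}_2(R_v)$. Fix $\alpha\in K_v$ quadratic over $K$. Denote Galois conjugation by a prime, and put $\Theta=\Gamma\{\alpha,\alpha'\}$. Following [PP], define
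$$
c_\alpha(x)=\liminf_{\beta\in\Theta,\ |\beta-\beta'|\to0}\frac{|x-\beta|}{|\beta-\beta'|},\qquad
\mathrm{Sp}(\alpha)=\{c_\alpha(x):x\in K_v\setminus(K\cup\Theta)\}.
$$
Call an integer $m\ge1$ *missing* if $q^{-m}\notin\mathrm{Sp}(\alpha)$. Let $g(\alpha)$ be the number of missing integers, and $m(\alpha)$ the least positive integer larger than all of them. Thus $\{q^{-m}:m\ge m(\alpha)\}$ is the Hall ray.

The *polynomial case* is $K_v=\mathbb F_q((Y^{-1}))$, $\Gamma=\mathrm{PGL}_2(\mathbb F_q[Y])$. In that case let $b_1,\dots,b_s$ be the shortest period of the continued fraction of $\alpha$, and put
$$D=D(\alpha)=\sum_i\deg b_i,\qquad d=\max_i\deg b_i.$$

### Previous results

Parkkonen and Paulin [PP, Theorems 1.1 and 3.4] proved that $m(\alpha)$ is finite. Their proof gives
$$m(\alpha)\le 2(k_\alpha+1)\ell-3.$$
Here $\ell$ is the least translation length of a loxodromic element of $\Gamma$ with axis $(\alpha,\alpha')$ in the Bruhat–Tits tree, and $k_\alpha$ is the least order of a vertex stabiliser on that axis.

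In the polynomial case they proved that the Hurwitz constant $\max\mathrm{Sp}(\alpha)$ lies between $q^{-\max_i(\deg b_i+\deg b_{i+1})}$ and $q^{-2}$. In the same case Bugeaud [B, Theorem 4.3] obtained
$$m(\alpha)\le 2d(s+1),$$
and his proof gives $2D+2d$. He also showed that the number of gaps can be any positive integer, and that nonzero values of the spectrum are attained at quadratic irrationals. These are the best bounds for $m(\alpha)$ that I know of.

### New results

**Theorem 1.** *In the polynomial case, for every $q$:*

1. *$q^{-m}\in\mathrm{Sp}(\alpha)$ for every integer $m\ge 2\log_qD+36$.*
2. *$m(\alpha)\le 2\log_qs+2\log_q\log(2s)+C$ with $C$ absolute, whatever the degrees of the partial quotients.*
3. *For every $n\ge1$ there is $\alpha$ with $s=D=q^n$ for which $3,5,\dots,2n+1$ are all missing.*

*Consequently, for all $X\ge1$,*
$$2\log_qX<\max_{D(\alpha)\le X}m(\alpha)<2\log_qX+37 .$$

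**Theorem 2.** *For every $(K,v,\Gamma)$ there is $C_\Gamma$ with the following property. For every $\alpha$ and every integer $m\ge 2\log_q\ell+C_\Gamma$, there is a quadratic irrational $x$ with $c_\alpha(x)=q^{-m}$.*

So the Hall ray has length $\gg_\Gamma\ell^{-2}$, whereas the earlier bounds were exponentially small in $\ell$.

**Theorem 3.** *For every $(K,v,\Gamma)$ we have $q^{g(\alpha)}\ll_\Gamma \ell\log^4(2\ell)$. In the polynomial case,*
$$g(\alpha)\le\log_qs+4\log_q\log(2s)+O_q(1),\qquad \max\mathrm{Sp}(\alpha)\gg_q\frac1{s\log^4(2s)} .$$
*Conversely, in the polynomial case, for every $n\geq1$ there is $\alpha$ with $s\le nq^{n-1}$ and $\max\mathrm{Sp}(\alpha)\le q^{-n}$.*

Hence, among periods of length at most $s$, the largest value of $g(\alpha)$ is asymptotic to $\log_q s$, and the smallest Hurwitz constant is $s^{-1+o(1)}$. I do not know whether the $\log\log$ terms in Theorem 1(2) and Theorem 3 are needed.

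**Method.** If $m$ is missing, every segment of length $m$ of the closed geodesic is trapped in one of its two directions (§3). Walking out from a segment and then back shows that two associated trees cannot both be small (§4). For a well chosen segment, both are small (§5). The geometric dictionary is that of [PP]. The exponential weights of §5 are in the spirit of Miller's method for avoiding forbidden words [M].

## 2. The tree and its random walk

### Standard facts

We use the following facts; see [S] and [PP, §§2–4].

The Bruhat–Tits tree $\mathbb T$ is $(q+1)$-regular. Its vertices can be identified with the closed balls of $K_v$, and its boundary with $\mathbb P^1(K_v)$. Vertex stabilisers in $\Gamma$ are finite, and $\sum 1/|\Gamma_x|<\infty$, the sum being over vertex orbits.

There is a $\Gamma$-invariant family of disjoint open horoballs, centred at the points of $\mathbb P^1(K)$, whose complement is a subgraph with finitely many vertex orbits. The *height* $h(x)$ is the distance from $x$ to this complement. A vertex of height $j\ge1$ has one neighbour of height $j+1$ and $q$ neighbours of height $j-1$. Put $\kappa=\max_{h(x)=0}|\Gamma_x|$.

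An *axis* will mean a $\Gamma$-translate of the line $(\alpha,\alpha')$. Some element of $\Gamma$ translates this line nontrivially. Fix such an element, and let $\ell_j$ be the number of vertices of height $j$ in one period. We may take $\sum_j\ell_j=\ell$.

In the polynomial case, $\Gamma\backslash\mathbb T$ is a ray with one vertex of each height, and $\kappa=q^3-q$. Each partial quotient $b_i$ corresponds to a passage of length $2\deg b_i$ through a horoball. Here we use the translation given by the continued fraction period, for which $\ell_0=s$ and $\sum_j\ell_j=2D$.

### Counting axes

Let $n(x)$ be the number of axes through the vertex $x$. Put
$$N_j=q^{-j}\max_{h(x)=j}n(x),\qquad W_m=N_0+\dots+N_m .$$
A line through a vertex of positive height passes through one of its $q$ lower neighbours. Hence $N_0\ge1$ and
$$n(x)\le N_0\,q^{h(x)}. \tag{1}$$

Let $h(x)=j$. Every axis through $x$ is $\gamma(\alpha,\alpha')$ with $\gamma^{-1}x$ in a fixed period, so $n(x)\le|\Gamma_x|\ell_j$. The group $\Gamma_x$ permutes the $q^j$ vertices of height $0$ at distance $j$ from $x$, so $|\Gamma_x|\le\kappa q^j$. Thus $N_j\le\kappa\ell_j$, and
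$$W_m\le\kappa\sum_j\ell_j,\qquad W_m\le(m+1)N_0\le(m+1)\kappa\ell_0. \tag{2}$$

An *$m$-segment* is an oriented nonbacktracking path with $m$ edges. We write $|z|$ for the length of a segment $z$ and $\bar z$ for its reversal. Let $L_m$ be the set of $m$-segments contained in an axis, with either orientation.

**Lemma 4** (compare [PP, Lemma 3.1]). *Let $m\ge1$ and $x\in K_v\setminus(K\cup\Theta)$. Then $c_\alpha(x)\le q^{-m}$ if and only if a ray to $x$ contains infinitely many elements of $L_m$.*

*Proof.* If $|x-\beta|\le q^{-m}|\beta-\beta'|$, then the balls about $x$ of radii $q^{-i}|\beta-\beta'|$, $0\le i\le m$, lie on $(\beta,\beta')$. Since the ratios defining $c_\alpha$ belong to $q^{\mathbb Z}$, this gives one implication.

Conversely, suppose the balls about $x$ of radii $r,\dots,rq^{-m}$ lie on $(\beta,\beta')$. After possibly exchanging $\beta$ and $\beta'$, we have $|x-\beta|\le rq^{-m}\le q^{-m}|\beta-\beta'|$. Along a sequence with $r\to0$ we must have $|\beta-\beta'|\to0$. Otherwise a subsequence of these axes would pass through a fixed vertex. One axis would then occur infinitely often, forcing $x\in\Theta$. ∎

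### The random walk

The *walk* extends a segment by choosing, at each step, one of the $q$ nonbacktracking continuations uniformly. If the walk is at $x$, a given axis through $x$ contains the next $j\ge1$ steps with probability at most $2q^{-j}$.

An *excursion* starting at time $i$ consists of the times from $i$ up to, but excluding, the first later time of height $0$. During an excursion the height first increases and then decreases; either phase may be empty. So each height is visited at most twice. From positive height, a step goes up with probability at most $1/q$. Given the past, an excursion starting at height $h_0$ therefore satisfies
$$\mathbf P(\text{it visits height }j)\le q^{h_0+1-j}. \tag{3}$$

Choose a vertex orbit with probability proportional to $1/|\Gamma_x|$, and then a uniform $m$-segment starting at $x$. This defines a probability $\pi_m$ on orbits of $m$-segments. The mass of the orbit of $\sigma$ is proportional to the inverse order of its pointwise stabiliser, so $\pi_m$ is invariant under reversal. Consequently, random extension at either end sends $\pi_m$ to $\pi_{m+1}$, and deleting either end edge sends $\pi_{m+1}$ to $\pi_m$.

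Comparing the two orientations of the edges between heights $j$ and $j+1$ gives $\pi_0(h=j+1)=\pi_0(h=j)/q$ for $j\ge1$. Hence
$$\pi_0(h>j)\le q^{-j}\qquad(j\ge0). \tag{4}$$

**Lemma 5.** *There is $t_0=t_0(\Gamma)$ with the following property. Let $e_1,e_2,\dots$ be the edges of the walk extending an edge that ends at height $0$. Then some convex combination of the laws of $\Gamma e_1,\dots,\Gamma e_{t_0}$ is within total variation distance $1/4$ of $\pi_1$. In the polynomial case one can take $t_0=3$.*

*Proof.* The walk induces a Markov chain on orbits of oriented edges, with stationary probability $\pi_1$ of full support. All states are therefore recurrent, and accessibility is symmetric. At a vertex, each incoming edge leads to every outgoing edge except its own reverse. This bipartite graph is connected because $q+1\ge3$. So the chain is irreducible, and the Cesàro averages of its laws converge to $\pi_1$ in total variation. There are only finitely many starting orbits to consider.

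In the polynomial case, each of the two oriented edge orbits between heights $j$ and $j+1$ has mass $\frac12(1-q^{-1})q^{-j}$. The average of the laws of $\Gamma e_2$ and $\Gamma e_3$ gives the orbits $0\to1$, $1\to0$, $1\to2$, $2\to1$ the respective masses
$$\tfrac12(1-q^{-1}),\quad \tfrac12(1-q^{-1}),\quad \tfrac1{2q},\quad \tfrac1{2q}(1-q^{-1}).$$
These dominate their $\pi_1$-masses, whose sum is $1-q^{-2}\ge3/4$. ∎

Our main task is the following statement.

**Proposition 6.** *If $m\ge2t_0$ and $q^m>2^{26}q^2W_m^2$, then $c_\alpha(x)=q^{-m}$ for some quadratic irrational $x\notin\Theta$.*

## 3. Trapped segments

Fix $m\ge1$. The $m$-segment $(x_0,\dots,x_m)$ has $q$ *successors* $(x_1,\dots,x_{m+1})$, with $x_{m+1}\neq x_{m-1}$. The step to a successor is *forbidden* if $(x_0,\dots,x_{m+1})\in L_{m+1}$, and *allowed* otherwise.

Let $\mathcal R(\sigma)$ be the set of orbits of $m$-segments reachable from $\sigma$ by one or more allowed steps. Call $\sigma$ *trapped* if $\pi_m(\mathcal R(\sigma))\le1/2$. Let $A$ be the set of trapped segments, and put
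$$U=A\cup L_m .$$
An allowed step from $A$ leads into $A$, and a forbidden step always leads into $L_m$. Hence:

**(F)** *All $q$ successors of an element of $A$ lie in $U$. Every element of $U$ has a successor in $U$.*

**Lemma 7.** *If there is $\sigma\in L_m$ with $\sigma\notin A$ and $\bar\sigma\notin A$, then $c_\alpha(x)=q^{-m}$ for some quadratic irrational $x\notin\Theta$.*

*Proof.* The set $\mathcal R(\sigma)$ and the reversal of $\mathcal R(\bar\sigma)$ both have measure greater than $1/2$, so they meet. Reversal preserves allowed steps. So a nonempty chain of allowed steps leads from $\sigma$ to $\gamma\sigma$, for some $\gamma\in\Gamma$.

The translates of this chain by the powers of $\gamma$ form a geodesic line translated by $\gamma$. It contains every $\gamma^j\sigma\in L_m$ and no element of $L_{m+1}$. Let $x$ be its forward endpoint. The height is bounded on the line, so $x\notin\mathbb P^1(K)$. Since $\gamma x=x$, the point $x$ is quadratic. The line shares no ray with an axis, so $x\notin\Theta$. Now apply Lemma 4 to $m$ and $m+1$. ∎

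**Lemma 8.** *If $\sigma\in A$ ends at height $0$, then with probability at least $1/4$ one of the first $m+t_0$ steps of the walk from $\sigma$ is forbidden.*

*Proof.* Let $f(e)\in[0,1]$ be the proportion of $m$-segments with first edge $e$ whose orbit lies in $\mathcal R(\sigma)$. Then $f$ is $\Gamma$-invariant and $\int f\,d\pi_1\le1/2$. By Lemma 5, $\mathbf Ef(e_t)\le3/4$ for some $1\le t\le t_0$.

After $m+t-1$ steps, the current $m$-segment has first edge $e_t$. With probability at least $1/4$ its orbit is outside $\mathcal R(\sigma)$, and in that case some step was forbidden. ∎

## 4. The two-pass inequality

Call a segment of length between $1$ and $m$ *marked* if it is a terminal subsegment of an element of $A$. Call it *alive* if it is a terminal subsegment of an element of $U$, that is, if it is marked or lies in an axis.

For $z\in L_k$ with $1\le k<m$, let $u(z)$ be the number of $m$-segments that begin with $z$ and whose initial subsegments of lengths $k,\dots,m$ are all alive.

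**Lemma 9.** *Suppose that every $\sigma\in L_m$ satisfies $\sigma\in A$ or $\bar\sigma\in A$. Then, for every $z\in L_k$ with $1\le k<m$,*
$$u(z)\,u(\bar z)\ge q^{m-k-1}.$$

*Proof. First pass.* Form the rooted tree of segments obtained from $z$ by successive alive one-edge extensions, up to length $m$. By (F), each node of length less than $m$ has a child, and it has $q$ children if it is marked. The tree has $u(z)$ leaves.

Starting at the root, always move to a child with the fewest descendant leaves. This gives segments $y_0=z,y_1,\dots,y_{m-k}$. On leaving a marked node, the number of leaves is divided by at least $q$. So the set
$$G=\{1\le i\le m-k-1: y_i\text{ is not marked}\}$$
satisfies $|G|\ge m-k-1-\log_qu(z)$.

It remains to prove $u(\bar z)\ge q^{|G|}$. Since $u(\bar z)\ge1$, we may assume that $G$ is nonempty.

*Second pass.* If $i\in G$, then every $\sigma\in U$ beginning with $\bar y_i$ belongs to $A$. Otherwise $\sigma\in L_m\setminus A$, so $\bar\sigma\in A$. But $\bar\sigma$ ends with $y_i$, which is not marked.

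Let $r=\max G$. The segment $y_r$ is alive and not marked, so it lies in an axis. Choose $\rho\in L_m$ beginning with $\bar y_r$. Put $V_r=\{\rho\}$. For $i=r,\dots,1$, let $V_{i-1}$ be the set of successors in $U$ of elements of $V_i$.

Every element of $V_i$ begins with $\bar y_i$. In particular they all have the same first vertex, so distinct elements have no common successor. By (F) and the observation above, $|V_{i-1}|\ge|V_i|$ always, and $|V_{i-1}|=q|V_i|$ when $i\in G$. Thus $|V_0|\ge q^{|G|}$.

Let $\sigma\in V_0$. For $0\le i\le r$, its initial subsegment of length $m-i$ is a terminal subsegment of its ancestor in $V_i$, and so is alive. Its shorter initial subsegments lie in $\rho$, hence in an axis. So $\sigma$ is counted by $u(\bar z)$. ∎

## 5. Proof of Proposition 6

Assume the hypotheses of Proposition 6, and write $W=W_m$. We find a segment $z$ for which the inequality of Lemma 9 fails.

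### Step 1. Choice of the segment

For a segment $y$ of positive length, let $H(y)$ be the maximal height of its vertices. Put
$$\Phi(y)=Wq^{H(y)}+\sum_\Lambda q^{|\Lambda\cap y|},$$
where $\Lambda$ runs over the axes sharing at least one edge with $y$. The function $\Phi$ is invariant under $\Gamma$ and under reversal.

Consider the segments of positive length that lie in an axis and contain a vertex of height $0$. Among them, choose $z$ minimising $q^{-|z|/2}\Phi(z)$. A minimum exists, because this quantity is at least $q^{|z|/2}$ and there are finitely many orbits of each length.

Put $k=|z|$. A competing segment $e$ of length $1$ has $\Phi(e)\le qW+qN_0\le2qW$. Therefore
$$q^{k}\le\Phi(z)\le2Wq^{(k+1)/2}. \tag{5}$$
In particular $q^k\le4qW^2$, so $k<m$.

Run the walk from $z$. Let $x_0$ be the last vertex of $z$, and $x_1,x_2,\dots$ the subsequent vertices. Let $z_t$ be $z$ extended by $t$ steps, and $z_\infty$ the whole ray. Define the stopping time
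$$\tau=\min\{t: z_t\text{ lies in no axis}\}.$$

### Step 2. The bound $\mathbf E\tau\le54$

We first show that
$$\mathbf E\,\Phi(z_t)\le(1+2t^2)(1+qt^2)\,\Phi(z). \tag{6}$$

At most $t$ successive excursions begin before time $t$, each at height at most $H(z)$. By (3),
$$\mathbf P\big(H(z_t)\ge H(z)+r\big)\le tq^{1-r}\qquad(1\le r\le t).$$
Since $H(z_t)\le H(z)+t$, it follows that
$$\mathbf E\,q^{H(z_t)}\le(1+qt^2)\,q^{H(z)}. \tag{7}$$

An axis sharing an edge with $z$ gains at least $j$ further common edges with probability at most $q^{-j}$. So its expected contribution to $\Phi(z_t)$ is at most $t+1\le1+2t^2$ times its contribution to $\Phi(z)$.

Every other contributing axis has first common edge $(x_i,x_{i+1})$ for some $0\le i<t$. Given the past at time $i$, the expected contribution of these axes is at most
$$n(x_i)\sum_{j=1}^tq^j\cdot2q^{-j}\le2tWq^{h(x_i)},$$
by (1). By (7), the sum over $i$ has expectation at most $2t^2(1+qt^2)Wq^{H(z)}$. Adding the three contributions proves (6).

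If $\tau>t$, then $z_t$ competes in the minimisation, so $\Phi(z_t)\ge q^{t/2}\Phi(z)$. Markov's inequality gives
$$\mathbf P(\tau>t)\le(1+2t^2)(1+qt^2)\,q^{-t/2}.$$
For $t\ge50$ the right side is at most $(1+2t^2)^2\,2^{-t/2}$. This last sequence is below $3/4$ at $t=50$, and its successive ratios are then below $4/5$. Hence $\mathbf E\tau\le50+15/4<54$.

### Step 3. A long overlap rarely starts early

Let $\tau'$ be the first time $i\ge\tau$ with $h(x_i)=0$. Let $\mathcal E$ be the event that $z_\infty$ contains an element of $L_{m+1}$ which either

- shares an edge with $z$, or
- starts at some $x_i$ with $0\le i<\tau'$ and $h(x_i)\le m$.

The event $\{i<\tau'\}$ is determined at time $i$. So a union bound gives
$$\mathbf P(\mathcal E)\le q^{-m-1}\Big(\sum_\Lambda q^{|\Lambda\cap z|}+2\,\mathbf E\sum_{0\le i<\tau'}n(x_i)\mathbf 1_{h(x_i)\le m}\Big).$$

The interval $[0,\tau')$ is covered by the excursion starting at time $0$ and the excursions starting at the times $0<i<\tau$ with $h(x_i)=0$. By (3), an excursion starting at height $h_0$ contributes to the last sum, in conditional expectation, at most
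$$\sum_{j=0}^m2\,N_jq^j\,q^{h_0+1-j}=2Wq^{h_0+1}.$$
By Step 2, the expectation of that sum is at most
$$2qW\big(q^{H(z)}+54\big)\le110\,qWq^{H(z)}.$$
Therefore
$$\mathbf P(\mathcal E)\le220\,q^{-m}\,\Phi(z). \tag{8}$$

### Step 4. Being marked often forces such an overlap

Let $\mathcal B$ be the event that $k+\tau\le m$ and $z_\tau$ is marked. We claim that
$$\mathbf P(\mathcal E)\ge\mathbf P(\mathcal B)/16. \tag{9}$$

Condition on a value of $z_\tau$ for which $\mathcal B$ holds. Choose $\sigma\in A$ ending with $z_\tau$, and regard the subsequent steps as the walk from $\sigma$. A forbidden step produces an element of $L_{m+1}$ ending after $x_\tau$. This element cannot contain $z_\tau$, which lies in no axis. So it is contained in $z_\infty$.

With probability at least $1-1/q\ge1/2$, the walk descends directly from $x_\tau$ to height $0$. (This is automatic if $h(x_\tau)=0$.) Condition on such a descent. The segment $z_\tau$ has length at most $m$ and contains a vertex of height $0$, so $h(x_i)\le m$ for all $0\le i\le\tau'$.

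If a step of the descent is forbidden, then $\mathcal E$ holds. Otherwise the current $m$-segment at time $\tau'$ lies in $A$. By Lemma 8, with conditional probability at least $1/4$, the ray $z_\infty$ then contains an element of $L_{m+1}$ starting before $x_{\tau'+t_0}$.

By (1), the conditional probability that an element of $L_{m+1}$ starts at one of $x_{\tau'},\dots,x_{\tau'+t_0-1}$ is at most
$$\sum_{j=0}^{t_0-1}2N_0q^j\,q^{-m-1}\le2N_0\,q^{t_0-m}\le\tfrac18 .$$
Here we used $q^{m/2}\ge q^{t_0}$ and $q^{m/2}\ge16N_0$. So $\mathcal E$ has conditional probability at least $1/8$, which proves (9).

### Step 5. Conclusion

A segment counted by $u(z)$ either lies in an axis or has a shortest initial subsegment lying in no axis. There are at most $q^{-k}\Phi(z)$ segments of the first kind, since each axis containing $z$ contributes $q^k$ to $\Phi(z)$.

For a segment of the second kind, that shortest initial subsegment is alive, hence marked. So there are at most $q^{m-k}\mathbf P(\mathcal B)$ of these. By (8), (9) and (5),
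$$u(z)\le(1+16\cdot220)\,q^{-k}\Phi(z)\le2^{13}\,W\,q^{(1-k)/2}.$$

The segment $\bar z$ is also a minimiser, so it obeys the same bound. Thus
$$u(z)\,u(\bar z)\le2^{26}W^2q^{1-k}<q^{m-k-1}.$$
By Lemma 9, some $\sigma\in L_m$ has $\sigma\notin A$ and $\bar\sigma\notin A$. Lemma 7 completes the proof of Proposition 6. ∎

### Proof of Theorem 2 and Theorem 1(1), (2)

By (2), $W_m\le\kappa\ell$. So Theorem 2 follows from Proposition 6.

In the polynomial case $t_0=3$ and $W_m<2q^3D$. So Proposition 6 applies whenever $q^m\ge2^{28}q^8D^2$. As $q\ge2$, this gives Theorem 1(1).

Also $W_m<q^3(m+1)s$. So every missing $m\ge6$ satisfies
$$q^{m/2}\le2^{13}q^4(m+1)s .$$
Since $m+1\ll2^{m/4}\le q^{m/4}$, this first gives $m+1\ll\log(2s)$ with an absolute constant. Substituting back gives Theorem 1(2). ∎

## 6. The number of missing values

We now prove the three inequalities in Theorem 3. Implied constants in this section depend only on $\Gamma$.

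By Proposition 6 and $W_m\le(m+1)N_0$, there is an integer $M\ge2$, with $M\ll\log(2N_0)$, that exceeds every missing integer.

Let $p(m,r)$ be the $\pi_{m+r}$-probability that a segment of length $m+r$ contains an element of $L_m$. The first such element is continued along an axis with conditional probability at least $1/q$. So
$$p(m+1,r)\ge p(m,r)/q. \tag{10}$$
Some edge of an axis has an endpoint of height $0$, and there are finitely many orbits of edges with such an endpoint. So $p(1,0)\ge c$ for some $c=c(\Gamma)>0$. It follows that $p(m,r)\ge p(m,0)\ge cq^{-M}$ for $m\le M$.

We show that the factor $1/q$ in (10) can almost be removed when $m$ is missing.

Consider first the walk from a trapped $m$-segment ending at height $j$. From any height $i$, the expected time to reach height $0$ is at most $i+2$. After the first arrival at height $0$, divide the walk into rounds. A round consists of $m+t_0$ steps, followed by a wait for height $0$. Its conditional expected length is at most $2(m+t_0)+2$. As long as no forbidden step has occurred, the next round contains one with probability at least $1/4$, by Lemma 8. So the expected time to the first forbidden step is at most
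$$j+8(m+t_0)+10. \tag{11}$$

Choose a positive integer $j_0\ll M$ with $2q^{-j_0}\le cq^{-M}/M$. Put
$$J=M(j_0+8M+8t_0+10)\ll M^2.$$

Let $m$ be missing, and let $w$ be a $\pi_{m+r}$-random segment. By (4), with probability at least $(1-1/M)\,p(m,r)$, the segment $w$ contains some $\sigma\in L_m$ and both its endpoints have height at most $j_0$. Condition on such a $w$.

By Lemma 7, $\sigma$ or $\bar\sigma$ is trapped. So either $w$ already contains an element of $L_{m+1}$, or the last $m$-segment of $w$ or of $\bar w$ is trapped. Extend $w$ randomly by $J$ steps at one end and $J+1$ steps at the other. By (11) and Markov's inequality, the result contains an element of $L_{m+1}$ with probability at least $1-1/M$. Hence
$$p(m+1,r+2J)\ge(1-1/M)^2\,p(m,r). \tag{12}$$

For $m=1,\dots,M-1$, apply (12) if $m$ is missing and (10) otherwise. Since $p$ is nondecreasing in $r$, this gives
$$p(M,2JM)\ge c\,e^{-2}\,q^{g(\alpha)-M+1}.$$

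On the other hand, (1) and (4) give
$$\pi_M(L_M)\le\sum_{j=0}^Mq^{1-j}\cdot2N_0q^j\,q^{-M}+q^{-M}\ll MN_0\,q^{-M}.$$
By stationarity,
$$p(M,2JM)\le(2JM+1)\,\pi_M(L_M)\ll M^4N_0\,q^{-M}.$$
Comparing the two bounds, we obtain
$$q^{g(\alpha)}\ll N_0\log^4(2N_0).$$

We have $N_0\le\kappa\ell$ in general, and $N_0\le q^3s$ in the polynomial case. Finally, one of $1,\dots,g(\alpha)+1$ is not missing, so $\max\mathrm{Sp}(\alpha)\ge q^{-g(\alpha)-1}$. ∎

## 7. Sharpness

We work in the polynomial case. Periods containing all blocks of a prescribed kind were already used in [PP, Proposition 4.9]; here we need economical ones.

Let $\mathcal O=\mathbb F_q[[Y^{-1}]]$ and $\mathfrak m=Y^{-1}\mathcal O$. The vertex $\mathcal O$ has height $0$. For a periodic sequence $(b_j)_{j\in\mathbb Z}$ of nonconstant polynomials, put $\eta_j=[0;b_j,b_{j+1},\dots]$ and $\alpha=\eta_1$. Galois' theorem in this setting [B, Lemma 2.1] gives
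$$\eta_j'=-[b_{j-1};b_{j-2},\dots].$$

Let $\Lambda_j(t)$, $t\in\mathbb Z$, be the line from $\eta_j'$ to $\eta_j$. Since $|\eta_j|<1<|\eta_j'|$, we can parametrise it so that
$$\Lambda_j(-1)=Y\mathcal O,\qquad\Lambda_j(0)=\mathcal O,\qquad\Lambda_j(1)=\mathfrak m .$$
The map $\phi_b(x)=1/(b+x)$ belongs to $\Gamma$. For nonconstant $b$ it maps $\mathcal O$ onto a ball in $\mathfrak m$, scaling distances by $|b|^{-2}$. Hence every $\Lambda_j$ is an axis, and
$$\phi_{b_j}\Lambda_{j+1}(t)=\Lambda_j(t+2\deg b_j). \tag{13}$$

### Proof of Theorem 1(3)

Let $(c_j)$ be a de Bruijn sequence of order $n$ over $\mathbb F_q$. It has least period $q^n$ and contains every word of length $n$. Put $b_j=Y+c_j$, so that $s=D=q^n$.

Fix $1\le k\le n$. The segment $\Lambda_j[-1,2k]$ ends at the ball $\phi_{b_j}\cdots\phi_{b_{j+k-1}}(\mathcal O)$. Its $q$ forward extensions end at the balls
$$\phi_{b_j}\cdots\phi_{b_{j+k-1}}(c+\mathfrak m)=\phi_{b_j}\cdots\phi_{b_{j+k-2}}\,\phi_{b_{j+k-1}+c}(\mathfrak m),\qquad c\in\mathbb F_q .$$
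The block $b_j,\dots,b_{j+k-2},b_{j+k-1}+c$ occurs in the sequence, say from index $i$. The corresponding extension is then $\Lambda_i[-1,2k+1]$. So all $q$ forward extensions belong to $L_{2k+2}$.

By (13), the same holds for every positively oriented $(2k+1)$-segment of $\Lambda_1$ that ends at an even parameter.

The element $x\mapsto-1/x$ of $\Gamma$ fixes the vertex $\mathcal O$. It maps the lines $\Lambda_j$, with reversed orientation, to the lines attached to the reversed sequence. That sequence is again a de Bruijn sequence. So the conclusion also holds for negatively oriented segments ending at an even parameter.

A segment of odd length has one endpoint at an even parameter. Thus every element of $L_{2k+1}$ has an end at which all $q$ extensions lie in $L_{2k+2}$. A ray containing infinitely many elements of $L_{2k+1}$ therefore contains infinitely many elements of $L_{2k+2}$. By Lemma 4, $2k+1$ is missing.

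In particular $m(\alpha)\ge2n+2$. Taking $n=\lfloor\log_qX\rfloor$ gives the lower bound in the last assertion of Theorem 1 when $X\ge q$. For $X<q$ it follows from $\max\mathrm{Sp}(\alpha)\le q^{-2}$. The upper bound follows from part (1). ∎

### Proof of the last assertion of Theorem 3

In each of the $q^{n-1}$ balls of radius $q^{-n}$ in $\mathfrak m$, choose an irrational element and record its first $n$ partial quotients. Concatenate these blocks to form a period, so that $s\le nq^{n-1}$.

Two elements of $\mathfrak m$ with the same first $n$ partial quotients differ by at most $q^{-2n}$. So each of these balls contains some $\eta_j$. Hence every $n$-segment with first edge $(\mathcal O,\mathfrak m)$ lies in an axis.

The group $\Gamma$ is transitive on the edges starting at height $0$, so every $n$-segment starting at height $0$ belongs to $L_n$. A ray to an irrational point visits height $0$ infinitely often. Lemma 4 now gives $\max\mathrm{Sp}(\alpha)\le q^{-n}$. ∎
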